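# A negative solution to Baumslag's problem on automorphism towers of nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumslag asked whether the sequence Aut(G), Aut(Aut(G)), … contains only finitely many isomorphism types when G is a finitely generated torsion-free nilpotent group. We show that the answer is no, even for the free nilpotent group of rank two and class three. For certain finite extensions of this group, the Hirsch lengths of the Fitting subgroups grow exponentially along the tower, at a rate equal to the genus of a modular curve. The answer is therefore negative even up to commensurability. We also give a counterexample of class two, and groups of class two whose towers have any prescribed eventual period.

## 1. Introduction

Write $\operatorname{Aut}^1G=\operatorname{Aut}G$ and $\operatorname{Aut}^{n+1}G=\operatorname{Aut}(\operatorname{Aut}^nG)$. This sequence is the *automorphism tower* of $G$. It *terminates* if some term is complete, that is, centreless with only inner automorphisms. Baumslag conjectured that the towers of finitely generated free nilpotent groups are very short, and posed the following general question.

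**Problem** (Baumslag; [KN, Problem 4.9], [BMS, Problem N4]). *Let $G$ be a finitely generated torsion-free nilpotent group. Are there only finitely many non-isomorphic groups among the $\operatorname{Aut}^nG$?*

### Previous results

Dyer and Formanek [DF] proved that the tower of a finitely generated free nilpotent group of class two terminates within two steps. Tolstykh proved that the automorphism group of an infinitely generated free nilpotent group is complete, first in class two [T1] and then in every class at least two [T2].

Kassabov's thesis [Ka] states that the tower of every finitely generated free nilpotent group terminates. We return to this statement below. The thesis also records that no nilpotent group with an infinite tower was known.

Polycyclic groups with infinite towers do exist [Hu]. The standard example is the infinite dihedral group, but all terms of its tower are isomorphic.

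### New results

For $\ell=1$ or $\ell$ an odd prime, put
$$H_\ell=\langle x,y,z,u,v\mid [x,y]=z,\ [x,z]=u^\ell,\ [y,z]=v,\ u,v\text{ central}\rangle .$$
This group is torsion-free and nilpotent, of class 3 and Hirsch length 5. The group $H_1$ is free nilpotent of rank 2 and class 3, and it is a subgroup of index $\ell$ in $H_\ell$. We write $\operatorname{Fit}$ for the Fitting subgroup.

**Theorem A.** *For every $n\ge1$, the torsion subgroup of the abelianization of $\operatorname{Fit}(\operatorname{Aut}^nH_\ell)$ is cyclic of order $2^{n-1}$. In particular, the groups $\operatorname{Aut}^nH_\ell$, $n\geq 1$, are pairwise non-isomorphic.*

**Theorem B.** *Let $\ell$ be an odd prime, and let $g_\ell$ be the genus of the modular curve $X_0(\ell)$. Then $\operatorname{Fit}(\operatorname{Aut}^nH_\ell)$ is a finitely generated nilpotent group of Hirsch length*
$$6+\Big\lfloor\frac{\ell+1}{3}\Big\rfloor\sum_{k=0}^{n-2}g_\ell^{\,k}\qquad(\text{with }0^0=1).$$
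*If $\ell=11$ or $\ell\ge17$, no two of the groups $\operatorname{Aut}^nH_\ell$ have isomorphic subgroups of finite index.*

For example, the Hirsch length is $4n+2$ when $\ell=11$, and $2^{n+2}-2$ when $\ell=23$.

**Theorem C.** *There is a finitely generated torsion-free nilpotent group $G$ of class 2 and Hirsch length 9 such that the groups $\operatorname{Aut}^nG$ are pairwise non-isomorphic.*

**Theorem D.** *For every $d\ge1$ there is a finitely generated torsion-free nilpotent group $G$ of class 2 whose tower does not terminate and such that, for $i,j\ge2$,*
$$\operatorname{Aut}^iG\cong\operatorname{Aut}^jG\iff i\equiv j\pmod d .$$

Thus $\Gamma=\operatorname{Aut}^2G$ is isomorphic to $\operatorname{Aut}^d\Gamma$ but to no earlier term of its tower. Hamkins [Ha], discussing a question of Scott, remarks that no nontrivial instance of such periodicity was known. Our groups are infinite, so we do not address the corresponding questions for finite groups.

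**Relation to [Ka].** The case $\ell=1$ of Theorem A contradicts the main theorem of [Ka] in rank 2 and class 3. We use nothing from that thesis, do not analyse its argument, and make no claim about free nilpotent groups of other ranks or classes. Section 3 exhibits an explicit outer automorphism at every stage of the tower. Kassabov mentions in his introduction that he had initially suspected the two-generator groups of odd class.

**Method.** We find normal subgroups that remain characteristic at every stage, and thereby reduce the tower to iteration of the functor $M\mapsto Z^1(P,M)$. On a sign representation this functor extracts square roots, as it does for the infinite dihedral group [Th, §1.4]. Here the roots are extracted from a commutator, so the isomorphism type changes. When $P$ is a congruence subgroup of positive genus, the functor also increases the rank at every step. The use of an involution inverting an abelian normal subgroup goes back to [DF] and [T1].

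## 2. Preliminaries

We use $[a,b]=aba^{-1}b^{-1}$ and write abelian normal subgroups additively. A *lattice* is a finitely generated free abelian group $M$, and $M_{\mathbb Q}=M\otimes\mathbb Q$.

If $\Gamma_1$ is centreless and $\Gamma_{n+1}=\operatorname{Aut}\Gamma_n$, we identify each group with its inner automorphism group. Then $\Gamma_1\trianglelefteq\Gamma_2\trianglelefteq\cdots$, and $\Gamma_{n+1}$ acts on $\Gamma_n$ by conjugation. It is classical [Ro, §13.5] that
$$C_{\Gamma_n}(\Gamma_1)=1\quad\text{for all }n.\tag{1}$$

Let $M$ be an abelian normal subgroup of a group $\Gamma$. The automorphisms of $\Gamma$ that are trivial on both $M$ and $\Gamma/M$ are the maps $\gamma\mapsto f(\gamma M)\gamma$ with $f\in Z^1(\Gamma/M,M)$. We identify these automorphisms with the cocycles. Conjugation by $m\in M$ is the coboundary $q\mapsto(1-q)m$.

**Lemma 1.** *Let a group $Q$ act on a lattice $M$, and suppose that a central element $\theta\in Q$ acts as $-1$. Put*
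$$M^+=\{w\in M_{\mathbb Q}:(1-q)w\in M\text{ for all }q\in Q\}.$$
*Then $w\mapsto(q\mapsto(1-q)w)$ is a $Q$-isomorphism $M^+\to Z^1(Q,M)$. Moreover $M\subseteq M^+\subseteq\frac12M$, and*
$$H^1(Q,M)\cong M^+/M\cong(M/2M)^Q.$$

*Proof.* For a cocycle $f$, the equality $f(q\theta)=f(\theta q)$ gives $2f(q)=(1-q)f(\theta)$. So $f$ comes from the unique vector $w=f(\theta)/2$. The remaining statements follow at once. ∎

**Lemma 2.** *Let $F$ be a nilpotent normal subgroup of $\Gamma$. Let $X$ be a $\Gamma$-invariant section of $F$ that is a lattice. Then every nilpotent normal subgroup $N$ of $\Gamma$ acts unipotently on $X$. If $X_{\mathbb Q}$ is a semisimple $\Gamma$-module, then $N$ acts trivially on $X$.*

*Proof.* By Fitting's theorem $NF$ is nilpotent, which gives the first assertion. The fixed space of $N$ in each simple summand of $X_{\mathbb Q}$ is therefore nonzero. It is $\Gamma$-invariant, so it is the whole summand. ∎

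## 3. The tower of $H_\ell$

In Sections 3 and 4, $H=H_\ell$ and $\Gamma_n=\operatorname{Aut}^nH$.

### 3.1. The first term

The centre of $H$ is $L=\langle u,v\rangle$. The quotient $H/L$ is the integral Heisenberg group. Put $V=H/\langle z,u,v\rangle=\mathbb Z^2$, with basis the images of $x,y$, and write $\bar h\in V$ for the image of $h\in H$. Identify $L$ with $\frac1\ell\mathbb Z\oplus\mathbb Z$ in such a way that $[h,z]=\bar h$.

An automorphism inducing $g$ on $V$ sends $z$ to $z^{\det g}$ modulo $L$. It therefore acts on $L$ as $\det(g)\,g$. Hence $g$ belongs to
$$P=\{g\in GL_2(\mathbb Z):gL=L\}=\{g\in GL_2(\mathbb Z):g_{21}\equiv0 \bmod \ell\}.$$

Conversely, suppose that the images of $x',y'\in H$ in $V$ are the columns of some $g\in P$. By freeness, $x\mapsto x'$, $y\mapsto y'$ defines a homomorphism $H_1\to H$. It extends to $H=H_1L$ by letting it act as $\det(g)\,g$ on $L$. The extension is bijective on each factor of the upper central series, so it is an automorphism. Thus $\Gamma_1\to P$ is onto. Let $F_1$ be its kernel.

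Put $R=\operatorname{Inn}H$. Let $M_1=\operatorname{Hom}(V,L)$ be the group of automorphisms $h\mapsto m(\bar h)h$. It centralizes $R$. Modulo $L$, every substitution $x\mapsto xz^a$, $y\mapsto yz^b$ is inner, so $F_1=RM_1$.

Let $c$ be conjugation by $z^{-1}$. As an element of $M_1\subset\operatorname{Mat}_2(\mathbb Q)$, it is the identity matrix. We have
$$[R,R]=Z(R)=R\cap M_1=\langle c\rangle,\qquad R/\langle c\rangle=V.$$
The group $P$ acts on $M_1$ by $m\mapsto\det(g)\,gmg^{-1}$. Thus
$$(M_1)_{\mathbb Q}=\mathbb Qc\oplus S,$$
where $S$ is the space of traceless matrices and $P$ acts on $\mathbb Qc$ by the nontrivial character $\det$.

We need three properties of the finitely generated group $P$.

* **(P1)** $P$ is its own normalizer in $GL_2(\mathbb Z)$. For $\ell=1$ this is clear. For prime $\ell$, the group $P$ is the stabilizer of a point of $\mathbb P^1(\mathbb F_\ell)$ and fixes no other point.
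* **(P2)** $-1\in P$ and $(V/2V)^P=0$. Indeed, $\ell$ is odd, so $P$ maps onto $GL_2(\mathbb F_2)$.
* **(P3)** Every subgroup of finite index in $P$ is absolutely irreducible on $V_{\mathbb Q}$ and on $S$. Indeed, its Zariski closure contains $SL_2$.

An element of $\Gamma_1$ centralizing $R$ acts trivially on $V$, so it lies in $RM_1$. Hence $C_{\Gamma_1}(R)=M_1$. Since $M_1^P=0$, the group $\Gamma_1$ is centreless, and (1) applies.

### 3.2. All the terms

**Proposition 3.** *There are lattices $M_1\subseteq M_2\subseteq\cdots$, with $M_n\trianglelefteq\Gamma_n$, such that the following hold for every $n$.*

* **(a)** *$M_n$ centralizes $R$, and $F_n:=RM_n$ is normal in $\Gamma_n$.*
* **(b)** *$Q_n:=\Gamma_n/F_n$ equals $P\times T_n$, where $P$ is the image of $\Gamma_1$ and $|T_n|\le2$. The group $T_n$ acts trivially on $F_n/M_n=V$ and faithfully on $M_n$.*
* **(c)** *$F_n=\operatorname{Fit}(\Gamma_n)$.*
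* **(d)** *$M_{n+1}=Z^1(Q_n,M_n)$, with $M_n$ embedded as the coboundaries.*

*Proof.* Statement (a), together with $C_{\Gamma_1}(R)=M_1$, implies
$$M_n\cap\Gamma_1=M_1,\quad F_n\cap\Gamma_1=F_1,\quad Z(F_n)=M_n,\quad F_n/M_n=V,\quad [F_n,F_n]=\langle c\rangle .$$
So (b) makes sense. Since $c$ is a commutator in $F_n$, any automorphism of $F_n$ that is trivial on $V$ fixes $c$.

Statements (a) and (b) hold for $n=1$, with $T_1=1$. Assume that they hold for $n$. We prove (c), construct $M_{n+1}$ satisfying (d), and prove (a) and (b) for $n+1$.

**Step 1: the module $M_n$.** Let $J$ be the augmentation ideal of $\mathbb Z[P]$, and put $W=(M_n)_{\mathbb Q}$. For $2\le k\le n$ we have $\Gamma_1\le\Gamma_{k-1}\trianglelefteq\Gamma_k$, and so
$$J(M_n\cap\Gamma_k)\subseteq M_n\cap\Gamma_{k-1}.$$
Hence $J^{n-1}M_n\subseteq M_1$. As $\mathbb Qc$ and $S$ are nontrivial simple modules, it follows that
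$$J^{n-1}W=\mathbb Qc\oplus S.$$
Thus the composition factors of the $P$-module $W$ are $\mathbb Qc$ and $S$, once each, together with trivial modules. Also $W^P=0$ by (1).

Every $P$-endomorphism of $W$ preserves $\mathbb Qc$ and $S$. If it vanishes on both, its image is annihilated by $J^{n-1}$. That image is then zero, because $W^P=0$.

A $P$-automorphism of $M_n$ acts on $S$ as a scalar, by (P3). The scalar is $\pm1$, since the lattice $M_n\cap S$ is preserved. We conclude:

> $(*)$ There is at most one nontrivial $P$-automorphism of $M_n$ fixing $c$. If it exists, it acts as $-1$ on $S$.

In particular, $(*)$ applies to the elements of $T_n$.

**Step 2: the Fitting subgroup.** By Lemma 2, a nilpotent normal subgroup of $\Gamma_n$ acts trivially on $V$. Its image in $Q_n$ therefore lies in $T_n$. It also acts unipotently on $M_n$, so that image is trivial. This proves (c). In particular $F_n$ and $M_n=Z(F_n)$ are characteristic in $\Gamma_n$.

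**Step 3: the action on $Q_n$.** The group $\Gamma_{n+1}$ now acts on $V$. Its image in $GL(V)$ normalizes $P$, so it equals $P$ by (P1). Thus $\Gamma_{n+1}=\Gamma_1K$, where $K$ is the kernel of the action on $V$. We claim that $K$ acts trivially on $Q_n$.

Let $\varphi\in K$. It acts trivially on $Q_n/T_n$, because this group is faithful on $V$. It acts trivially on $T_n$, because $|T_n|\le2$. Hence $\varphi(g)=g\chi(g)$ for $g\in P$, where $\chi:P\to T_n$ is a homomorphism.

On $W$, the map $\varphi$ commutes with $\ker\chi$. By (P3) and Step 1, $S$ is the only three-dimensional simple $\ker\chi$-submodule of $W$. So $\varphi$ preserves $S$ and acts on it as a scalar. The relation $\varphi g\varphi^{-1}=g\chi(g)$ now shows that $\chi(g)$ is trivial on $S$. By $(*)$, $\chi(g)=1$, and the claim is proved.

It follows that $K$ acts on $M_n$ by $P$-automorphisms fixing $c$. Let $K_0$ be the kernel of this action. It is normal in $\Gamma_{n+1}$, and $[K:K_0]\le2$ by $(*)$.

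**Step 4: the next lattice.** Let $M_{n+1}$ be the group of automorphisms of $\Gamma_n$ that are trivial on $M_n$ and on $\Gamma_n/M_n$. It is normal in $\Gamma_{n+1}$ and equals $Z^1(\Gamma_n/M_n,M_n)$.

The restriction of such a cocycle to $V=F_n/M_n$ is a $P$-homomorphism $V\to M_n$. This is zero, because $W$ has no two-dimensional composition factor. So $M_{n+1}$ centralizes $F_n$ and equals $Z^1(Q_n,M_n)$. It is a lattice because $Q_n$ is finitely generated. This proves (d).

**Step 5: $K_0=RM_{n+1}$.** The inclusion $RM_{n+1}\subseteq K_0$ is clear. An element $\varphi\in K_0$ is trivial on $V$ and on $Q_n$. It therefore acts on $\Gamma_n/M_n$ by an element of $Z^1(Q_n,V)$.

By (P2) and Lemma 1, $H^1(Q_n,V)=0$. So $\varphi$ agrees on $\Gamma_n/M_n$ with conjugation by some $r\in R$. Both $r$ and $\varphi$ centralize $M_n$, whence $r^{-1}\varphi\in M_{n+1}$.

Thus $F_{n+1}=K_0$, which proves (a) for $n+1$. Put $T_{n+1}=K/K_0$. This is a normal complement to $P$ in $Q_{n+1}$. It has order at most two, so it is central. It is trivial on $V$ and faithful on $M_n\subseteq M_{n+1}$. This proves (b) for $n+1$. ∎

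### 3.3. Proof of Theorem A

Let $\lambda\in\mathbb Q$. In $(M_{n+1})_{\mathbb Q}=Z^1(Q_n,(M_n)_{\mathbb Q})$, the vector $\lambda c$ is the cocycle $q\mapsto(1-q)\lambda c$. Its values are $0$ and $2\lambda c$. Therefore $\lambda c\in M_{n+1}$ if and only if $2\lambda c\in M_n$. Since $M_1\cap\mathbb Qc=\mathbb Zc$, we obtain
$$M_n\cap\mathbb Qc=2^{1-n}\,\mathbb Zc.\tag{2}$$

The abelianization of $F_n=\operatorname{Fit}(\Gamma_n)$ is $F_n/\langle c\rangle$. As $F_n/M_n$ is torsion-free, its torsion subgroup is $(M_n\cap\mathbb Qc)/\mathbb Zc$. By (2), this is cyclic of order $2^{n-1}$. ∎

Explicitly, let $c_n=2^{1-n}c\in\Gamma_n$. The map that fixes $\gamma$ when $\det(\gamma|_V)=1$, and sends $\gamma$ to $c_n\gamma$ otherwise, is the automorphism $c_{n+1}$ of $\Gamma_n$. It is outer, since it centralizes $F_n$ but does not lie in $C_{\Gamma_n}(F_n)=M_n$.

## 4. Proof of Theorem B

Let $\ell$ be an odd prime. We first show that $T_n=1$. Suppose $1\ne t\in T_n$. By $(*)$, $t$ fixes $c$ and negates $S$. For $m=\operatorname{diag}(1/\ell,0)\in M_1$ we then get
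$$m+tm=\operatorname{tr}(m)\,c=c/\ell\in M_n,$$
contrary to (2). Hence $M_{n+1}=Z^1(P,M_n)$ for all $n$.

**The recursion.** Put $W_n=(M_n)_{\mathbb Q}$ and $b_n=\dim H^1(P,W_n)$. A group acts trivially on its own cohomology, so there is an exact sequence of $P$-modules
$$0\to W_n\to W_{n+1}\to\mathbb Q^{b_n}\to0$$
with trivial action on the last term. We have $W_{n+1}^P=0$. Also $H^2(P,W_n)=0$, because $P$ is virtually free and the coefficients are rational. The long exact sequence is therefore
$$0\to\mathbb Q^{b_n}\to H^1(P,W_n)\to H^1(P,W_{n+1})\to H^1(P,\mathbb Q)^{b_n}\to0 .$$
It follows that
$$\dim W_{n+1}=\dim W_n+b_n,\qquad b_{n+1}=b_n\cdot\dim H^1(P,\mathbb Q).\tag{3}$$

**The initial values.** We use the standard decomposition
$$PGL_2(\mathbb Z)=A*_{\langle w\rangle}B,\qquad A=\langle w,\eta\rangle\cong C_2\times C_2,\quad B=\langle w,\rho\rangle\cong S_3,$$
where
$$w=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \eta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \rho=\begin{pmatrix}0&-1\\1&-1\end{pmatrix}.$$
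Let $X$ be a finite-dimensional $\mathbb Q[PGL_2(\mathbb Z)]$-module with character $\psi$. The Mayer–Vietoris sequence gives
$$\begin{aligned}\dim H^1-\dim H^0&=\dim X^{w}-\dim X^A-\dim X^B\\&=\frac{\psi(1)}{12}-\frac{\psi(w)+\psi(\eta)+\psi(w\eta)}4-\frac{\psi(\rho)}3 .\end{aligned}\tag{4}$$

The $P$-modules $\mathbb Q$ and $W_1$ both come from $PGL_2(\mathbb Z)$-modules. By Shapiro's lemma, their cohomology is that of $PGL_2(\mathbb Z)$ after tensoring with the permutation module on $\mathbb P^1(\mathbb F_\ell)$.

The character of $W_1$ is $g\mapsto(\operatorname{tr}g)^2$. Put $\nu_2=1+\left(\frac{-1}\ell\right)$ and $\nu_3=1+\left(\frac{-3}\ell\right)$. The character values are as follows.

| | $1$ | $w$ | $\eta$ | $w\eta$ | $\rho$ |
|---|---|---|---|---|---|
| permutation module | $\ell+1$ | $2$ | $2$ | $\nu_2$ | $\nu_3$ |
| $W_1$ | $4$ | $0$ | $0$ | $0$ | $1$ |

Formula (4) now gives
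$$\dim H^1(P,\mathbb Q)=\frac{\ell+1}{12}-\frac{\nu_2}4-\frac{\nu_3}3,\qquad b_1=\frac{\ell+1-\nu_3}3=\Big\lfloor\frac{\ell+1}3\Big\rfloor .$$
The first expression is the classical formula for $g_\ell$. Among odd primes it vanishes exactly for $\ell=3,5,7,13$. The Hirsch length of $F_n$ is $2+\dim W_n$, and $\dim W_1=4$. So (3) gives the formula in Theorem B.

**Commensurability.** Let $\Delta$ have finite index in $\Gamma_n$. By (P3) and Lemma 2, every nilpotent normal subgroup of $\Delta$ acts trivially on $V$. Since $T_n=1$, we get $\operatorname{Fit}(\Delta)=\Delta\cap F_n$. Thus $\Delta$ determines the Hirsch length of $F_n$. When $g_\ell\ge1$, this length is strictly increasing in $n$. ∎

## 5. Proof of Theorem C

The notation in this section is independent of Sections 3 and 4. Let
$$G=\langle x,y_1,y_2,z_1,z_2\mid[x,y_1]=z_1,\ [x,y_2]=z_2^2\rangle\times W,\qquad W=\mathbb Z^4,$$
where all other pairs of generators commute. Put $\Gamma_n=\operatorname{Aut}^nG$.

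### 5.1. The first term

The subgroup $L=\langle z_1,z_2\rangle$ is the isolator of $[G,G]$, and $Z(G)=L\times W$. Put $V=G/Z(G)\cong\mathbb Z^3$. Each automorphism of $G$ induces a triple
$$(a,g,b)\in GL(V)\times GL(W)\times GL(L),$$
where $W$ is identified with $Z(G)/L$.

Consider the commutator map $V\times V\to L$. The subgroup $\langle y_1,y_2\rangle\subset V$ consists of the vectors whose commutators with $V$ span a group of rank at most one. Modulo 2, the commutator map has radical $\langle y_2\rangle$ and image $\langle z_1\rangle$. Hence $a\in I_V$ and $b\in I_L$, where $I_V\le GL(V)$ and $I_L\le GL(L)$ are the stabilizers of the flags
$$\langle y_2\rangle\subset\langle y_1,y_2\rangle\subset V/2V,\qquad\langle z_1\rangle\subset L/2L.$$
The reductions of $I_V$ and $I_L$ modulo any power of 2 are finite 2-groups.

The following three substitutions, each fixing the remaining generators, are automorphisms of $G$:
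$$x\mapsto xy_1;\qquad y_1\mapsto y_1y_2,\ z_1\mapsto z_1z_2^2;\qquad y_2\mapsto y_1^2y_2,\ z_2\mapsto z_1z_2 .$$
So $\Gamma_1$ induces the full unitriangular groups on $V/2V$ and $L/2L$. These groups are self-normalizing in $GL_3(\mathbb F_2)$ and $GL_2(\mathbb F_2)$.

Let $\theta\in\Gamma_1$ invert $x,y_1,y_2$ and fix $Z(G)$. Its triple is $(-1,1,1)$.

Let $E\trianglelefteq\Gamma_1$ be defined by $a=1$, $b=1$ and $\det g=1$. Its elements have the form $h\mapsto f(h)h$ with $f\in\operatorname{Hom}(G/L,Z(G))$. This identifies $E$ with the group of all integral block matrices
$$\begin{pmatrix}1&\beta&\mu\\0&g&\alpha\\0&0&1\end{pmatrix}\quad\text{on }L\oplus W\oplus V,\qquad g\in SL(W).$$
Let $U$ be the subgroup where $g=1$. Let $C=\operatorname{Hom}(V,L)$ be the subgroup where also $\alpha=\beta=0$. The commutator of a $\beta$-matrix with an $\alpha$-matrix is $\beta\alpha\in C$. It follows that
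$$C=[U,U]=Z(U)=Z(E),\qquad U/C=\operatorname{Hom}(V,W)\oplus\operatorname{Hom}(W,L).$$
The group $SL(W)$ is perfect and has zero coinvariants on $U/C$, so $E$ is perfect. By Lemma 2, $U=\operatorname{Fit}(E)$.

**Lemma 4.** *Every $\varphi\in\operatorname{Aut}E$ acts on $U/C$ and on $C$ by*
$$(\alpha,\beta)\mapsto(g\alpha a^{-1},\,b\beta g^{-1}),\qquad\mu\mapsto b\mu a^{-1},$$
*for a triple $(a,g,b)\in GL(V)\times GL(W)\times GL(L)$ that is unique up to a common sign. The map $\varphi\mapsto(\pm(a,b),\det g)$ induces an embedding*
$$\operatorname{Out}E\hookrightarrow\big((GL(V)\times GL(L))/\{\pm1\}\big)\times\{\pm1\}.$$

*Proof.* The two isotypic $SL(W)$-components of $(U/C)_{\mathbb Q}$ have dimensions 12 and 8, so $\varphi$ preserves each of them.

On $\operatorname{Hom}(V,W)_{\mathbb Q}$, the map $\varphi$ normalizes the algebra $\operatorname{End}(W_{\mathbb Q})$ spanned by $SL(W)$. By the Skolem–Noether theorem it has the form $\alpha\mapsto g\alpha a^{-1}$, with $g$ and $a$ rational. Then $\varphi$ acts on $E/U=SL(W)$ as conjugation by $g$. The lattice $gW$ is thus $SL(W)$-invariant, so it is a multiple of $W$. After rescaling we have $g\in GL(W)$, and then $a\in GL(V)$.

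The map $\beta\mapsto\varphi(\beta)g$ commutes with $SL(W)$. It is therefore left multiplication by some $b\in GL(L)$. The action on $C$ follows by taking commutators, and uniqueness up to sign is clear.

Inner automorphisms have trivial image under the stated map. Conversely, suppose $\varphi$ has trivial image. After composing with an inner automorphism, we may assume that $\varphi$ is trivial on $U/C$ and on $E/U$. Lemma 1, applied with $-1\in SL_4(\mathbb Z)$, gives $H^1(SL(W),U/C)=0$. So we may further assume that $\varphi$ is trivial on $E/C$. Since $C$ is central and $E$ is perfect, $\varphi=1$. ∎

For an element of $\Gamma_1$, the triple in Lemma 4 is the triple defined earlier. If such an element centralizes $E$, its triple is $\pm(1,1,1)$. But $a=\pm1$ forces $b=1$, because the commutator map is preserved. So the element lies in $U$, and hence in $C$. Thus $C_{\Gamma_1}(E)=C$. Since $\theta$ inverts $C$, the group $\Gamma_1$ is centreless.

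### 5.2. The induction

We prove the following two statements for every $n$.

1. $E\trianglelefteq\Gamma_n$, and every element of $\Gamma_n$ has $(a,b)\in I_V\times I_L$.
2. $D_n:=C_{\Gamma_n}(E)$ is a lattice containing $C$ with finite index.

They hold for $n=1$. Assume that they hold for $n$.

By Lemma 4, $\Gamma_n/ED_n$ embeds in $((I_V\times I_L)/\{\pm1\})\times\{\pm1\}$. The group $I_V\times I_L$ is residually a finite 2-group, so it has no nontrivial perfect subgroup. This property passes to central quotients, since a central extension of a perfect group has perfect derived subgroup. Also $ED_n/E$ is abelian. Hence **$E$ is the largest perfect subgroup of $\Gamma_n$.**

In particular $E$ is characteristic in $\Gamma_n$, and so normal in $\Gamma_{n+1}$. The images of $\Gamma_{n+1}$ in $GL(V/2V)$ and $GL(L/2L)$ normalize those of $\Gamma_n$, which are self-normalizing. This proves statement 1 for $n+1$.

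Let $\varphi\in D_{n+1}$. It preserves $D_n$ and fixes $C$ pointwise, so it fixes $D_n$ pointwise. For $\gamma\in\Gamma_n$, the elements $\gamma$ and $\varphi(\gamma)$ act in the same way on $E$. So $\varphi$ is trivial on $\Gamma_n/D_n$. Thus $D_{n+1}$ consists of the cocycles that vanish on $E$:
$$D_{n+1}=Z^1(\Gamma_n/ED_n,\,D_n).$$
By Lemma 4, $\theta$ is central in $\Gamma_n/ED_n$, and it acts as $-1$ on $D_n$. Lemma 1 gives statement 2 for $n+1$, together with
$$D_{n+1}/D_n\cong(D_n/2D_n)^{\Gamma_n}.$$

This group is nonzero. To see this, choose $k$ with $2^kD_n\subseteq C$. An element acting trivially on $C/2^{k+1}C$ acts trivially on $D_n/2D_n$. By statement 1, $\Gamma_n$ therefore acts on $D_n/2D_n$ through a finite 2-group, which has a nonzero fixed vector.

The index $[C_{\Gamma_n}(E):Z(E)]=[D_n:C]$ is thus finite and strictly increasing in $n$. It is an isomorphism invariant of $\Gamma_n$, because $E$ is the largest perfect subgroup. This proves Theorem C. ∎

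## 6. Proof of Theorem D

We again use fresh notation. Fix an odd integer $m\ge3$. Put
$$L=\mathbb Ze_1\oplus\mathbb Ze_2,\qquad X=4\mathbb Ze_1\oplus\mathbb Ze_2,\qquad Y=\mathbb Z^m.$$
Let $G_m$ be the set $X\times Y\times(L\otimes Y)$ with multiplication
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+x\otimes y').$$
It is a torsion-free nilpotent group of class two, with centre $L\otimes Y$. We shall prove that its tower does not terminate and that, for $i,j\ge2$,
$$\operatorname{Aut}^iG_m\cong\operatorname{Aut}^jG_m\iff2^{i-j}\equiv\pm1\pmod m.\tag{5}$$
Taking $m=2^d+1$ then gives Theorem D.

**The first term.** The commutator map on $X\oplus Y$ is $x\otimes y'-x'\otimes y$. The vectors commuting with a given nonzero $(x,y)$ form a subgroup of rank $2$ if $y=0$, of rank $m$ if $x=0$, and of rank $1$ otherwise. So every automorphism preserves $X$ and $Y$. If it acts on them by $g$ and $h$, it acts on the centre by $g\otimes h$, and hence $gL=L$. Therefore $\operatorname{Aut}G_m=M_1\rtimes P$, where
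$$P=P_0\times GL(Y),\qquad P_0=\{g\in GL(L):gX=X\}=\{g\in GL_2(\mathbb Z):4\mid g_{12}\},$$
$$M_1=\operatorname{Hom}(X\oplus Y,L\otimes Y)=(\operatorname{Hom}(X,L)\otimes Y)\oplus(L\otimes\operatorname{End}Y).$$
The group $P$ acts faithfully on $M_1$, and its central element $(-1,-1)$ acts as $-1$. Rationally,
$$\mathcal M:=(M_1)_{\mathbb Q}=(1\otimes Y_{\mathbb Q})\oplus(\mathfrak{sl}_2\otimes Y_{\mathbb Q})\oplus(L_{\mathbb Q}\otimes1)\oplus(L_{\mathbb Q}\otimes\mathfrak{sl}_m).\tag{6}$$
These four summands are absolutely irreducible $P$-modules of distinct dimensions.

**A chain of lattices.** Put $\Lambda_1=L$, and $\Lambda_n=2^{2-n}(\mathbb Ze_1\oplus\frac12\mathbb Ze_2)$ for $n\ge2$. The fixed space of $P_0$ on $L/2L$ is $\langle e_2\rangle$, and $P_0$ acts trivially on $\Lambda_2/2\Lambda_2$. So $\Lambda_n^+=\Lambda_{n+1}$ in the notation of Lemma 1. Define
$$N_n=L\otimes\operatorname{End}Y+\Lambda_n\otimes1,\qquad M_n=(\operatorname{Hom}(X,L)\otimes Y)\oplus N_n .$$
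A lattice in $\mathcal M$ is determined by its tensor products with $\mathbb Z_{(2)}$ and $\mathbb Z[\frac12]$. Since $m$ is odd,
$$\begin{aligned}N_n\otimes\mathbb Z_{(2)}&=\big((\Lambda_n\otimes1)\oplus(L\otimes\mathfrak{sl}_m(\mathbb Z))\big)\otimes\mathbb Z_{(2)},\\ N_n\otimes\mathbb Z[\tfrac12]&=(L\otimes\operatorname{End}Y)\otimes\mathbb Z[\tfrac12].\end{aligned}\tag{7}$$
Thus $N_n$ meets the last two summands of (6) in $\Lambda_n\otimes1$ and $L\otimes\mathfrak{sl}_m(\mathbb Z)$. The group $GL(Y)$ has no nonzero fixed vector on $Y/2Y$ or on $\mathfrak{sl}_m(\mathbb F_2)$. Lemma 1 and (7) therefore give
$$Z^1(P,M_n)=M_n^+=M_{n+1}.\tag{8}$$

For $\lambda\in\mathbb Q^\times$, let $\nu_\lambda\in GL(\mathcal M)$ act as $\lambda$ on the third summand of (6) and as the identity on the others.

**Lemma 5.** *The elements $\nu\in GL(\mathcal M)$ that normalize $P$ and map $M_i$ onto $M_j$ are exactly the elements of the cosets $P\nu_\lambda$ with $\lambda\Lambda_i=\Lambda_j$ and $\lambda-1\in m\mathbb Z[\frac12]$.*

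*Proof.* Such a $\nu$ preserves each summand of (6). Let $g$ and $h$ be its restrictions to the third and first summands. The group $P$ is faithful on the sum of these two. Hence $\nu$ and $(g,h)\in GL_2(\mathbb Q)\times GL_m(\mathbb Q)$ induce the same automorphism of $P$. By Schur's lemma, $\nu$ is the natural action of $(g,h)$ multiplied by a scalar on each summand. We may rescale $g$ and $h$ at the cost of changing these scalars.

Since $h$ normalizes $GL(Y)$, we can rescale it into $GL(Y)$. After multiplying $\nu$ by an element of $P$, we may assume $h=1$. Since $\nu$ preserves $L\otimes\mathfrak{sl}_m(\mathbb Z)$, we can rescale $g$ so that $g\in GL(L)$ and $\nu=g\otimes1$ on the fourth summand.

The map $\nu$ preserves a lattice in each of the first two summands. Taking determinants shows that the scalars there are $\pm1$. So one of the maps
$$A\mapsto gAg^{-1},\qquad A\mapsto g(\operatorname{tr}A-A)g^{-1}$$
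preserves $\operatorname{Hom}(X,L)\subset\operatorname{Mat}_2(\mathbb Q)$, according as these two scalars are equal or opposite.

The second map is an anti-automorphism of $\operatorname{Mat}_2(\mathbb Q)$ preserving $\operatorname{Mat}_2(\mathbb Z)$. It cannot preserve $\operatorname{Hom}(X,L)$, which is a left $\operatorname{Mat}_2(\mathbb Z)$-module but not a right one. Hence the two scalars are equal and $\operatorname{Hom}(gX,L)=\operatorname{Hom}(X,L)$. So $g\in P_0$. Multiplying by $(g,\pm1)^{-1}\in P$ reduces $\nu$ to some $\nu_\lambda$.

It remains to decide when $\nu_\lambda N_i=N_j$. This requires $\lambda\Lambda_i=\Lambda_j$, so that $\lambda=\pm2^k$ for some $k\in\mathbb Z$. By (7), that condition suffices over $\mathbb Z_{(2)}$. On $L_{\mathbb Q}\otimes\operatorname{End}Y$ we have
$$\nu_\lambda(l\otimes B)=l\otimes B+\frac{\lambda-1}m\operatorname{tr}(B)\;l\otimes1 .$$
So equality over $\mathbb Z[\frac12]$ holds exactly when $\lambda-1\in m\mathbb Z[\frac12]$. ∎

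Put $\Delta_n=M_n\rtimes P$. By Lemma 2, $\operatorname{Fit}(\Delta_n)=M_n$. Hence every isomorphism $\Delta_i\to\Delta_j$ restricts to a map $\nu$ as in Lemma 5. Conversely, every such $\nu$ yields an isomorphism.

When $i=j$, the conditions of Lemma 5 force $\lambda=1$, since $m\ge3$. So every automorphism of $\Delta_n$ is, up to conjugation by an element of $P$, trivial on $M_n$. It is then trivial on $\Delta_n/M_n$ as well, because this quotient acts faithfully on $M_n$. By (8),
$$\operatorname{Aut}\Delta_n=Z^1(P,M_n)\rtimes P=\Delta_{n+1}.$$
Thus $\operatorname{Aut}^nG_m=\Delta_n$ for all $n$. The tower does not terminate, because $\operatorname{Out}\Delta_n\cong M_{n+1}/M_n\ne0$.

Finally, for $i,j\ge2$ the equation $\lambda\Lambda_i=\Lambda_j$ means that $\lambda=\pm2^{i-j}$. Lemma 5 now gives (5), and Theorem D follows. ∎
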